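# Quartic Couplings at Gepner Points as Residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quartic superpotential couplings of heterotic Gepner models of A type are evaluated analytically, for arbitrary levels and twisted sectors. Each worldsheet integral equals an explicit product of Gamma functions times a sum of three algebraically computable residues. For a class of $E_6$ singlets, unitarity then shows that a quartic coupling can be present only if a cubic one is. This explains the vanishing found numerically by Silverstein for the quintic. The vanishing is not universal: in the Gepner model of ${\bf P}_{3,3,4,6,8}[24]$ we find a direction among the twisted singlets that is flat at cubic order and obstructed at quartic order.

## 1. Introduction and Motivation

A Gepner model [1] is a heterotic vacuum built from $N=2$ minimal models with total central charge 9. Its massless $E_6$ singlets are first-order $(0,2)$ deformations, and the spacetime superpotential $W$ decides which of them extend to higher order. The cubic terms of $W$ are operator product coefficients. The quartic terms are the first that require an integral over the worldsheet.

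For the quintic, Distler and Kachru [2] reduced the quartic singlet superpotential to a single amplitude of four twisted fields. Silverstein [3] constructed its integrand, found numerically that the integral vanishes to seven digits, and asked for an analytic explanation.

The strongest later results concern singlets that are parameters of a linear sigma model. These are argued to be flat to all orders, under suitable compactness assumptions [4,5]. Gepner models generally have other singlets as well, and some of them are known to be lifted [6]. Direct evaluations of quartic couplings have been confined to special cases, such as chiral ring correlators [7] and the singlets of one solvable $(0,2)$ model [8]. Recent work gives non-invertible selection rules [9] and second-order perturbation theory at the quintic point [10]. We know of no general evaluation of the quartic integral.

In this paper we obtain three results, none of which assumes a linear sigma model.

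1. Equation (4.3) evaluates every quartic coupling, of singlets or charged fields, in any Gepner model made of A-type minimal models and in its supersymmetric orbifolds by phase symmetries.
2. Section 5 gives a vanishing criterion for singlet couplings. The amplitude of [3] is its simplest case.
3. Section 6 gives nonzero couplings of four twisted singlets in closed form. One of them is an obstruction that first appears at quartic order.

We take as input the standard solution of the $SU(2)$ WZW model [11,12]. The behaviour of its conformal blocks where the isospin and worldsheet coordinates coincide has been studied before [13]. The idea of reducing a moduli integral to boundary terms by differentiating with respect to a parameter comes from minimal Liouville gravity [14]. Here the parameter is the level.

Section 2 reduces the amplitude to one $SU(2)$ correlator. Section 3 studies that correlator as a function of the level, and section 4 performs the integral. Sections 5 and 6 contain the applications.

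## 2. Structure of the amplitude

Let the minimal models have levels $k_i$, and put $r_i=k_i+2$. A massless chiral multiplet corresponds to an operator $O$ of left-moving weight 1, gauge fermions included. Its right-moving part is a product of chiral primaries of charges $a_i/r_i$, with $0\le a_i\le k_i$ and $\sum_i a_i/r_i=1$.

The quartic coupling is measured by the amplitude of two fermions and two scalars. After the ghost and spacetime factors are removed as in [3], it is

$$
\mathcal A=\int d^2z\,\big\langle O_1(0)\,(\bar G^-_{-1/2}O_2)(z)\,O_3(1)\,\tilde O_4(\infty)\big\rangle. \tag{2.1}
$$

The tilde denotes one unit of right-moving spectral flow. We may collect both half units on $O_4$ because the integrated operator is neutral.

Fields have unit norm, $\{G^+_{1/2},G^-_{-1/2}\}=2L_0+J_0$, and $d^2z=d\,{\rm Re}z\;d\,{\rm Im}z$. We ignore the overall phase of $\mathcal A$. The integral is defined by removing small discs around $0,1,\infty$ and shrinking them. The expansion (4.1) below shows that the limit exists and agrees with continuation in the momenta.

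The supercharge is a sum over the factors, and each factor conserves its own charge. Thus $\mathcal A=0$ unless there is a factor $j$ such that

$$
\sum_{A=1}^4a_{Aj}=2k_j+2,\qquad \sum_{A=1}^4a_{Ai}=k_i\quad(i\ne j). \tag{2.2}
$$

We call $j$ the distinguished factor and drop its index, writing $k,r,a_A$.

A minimal model field with labels $(l,m,s)$ is a parafermion field $\phi^l_{m-s}$ times a free boson operator. Parafermion correlators, including the twisted ones with $m\ne\bar m$, are $SU(2)_k$ correlators divided by free boson correlators [15]. For $N=2$ charges $q_A$ and $SU(2)$ charges $2J^3_0=\mu_A$, the boson exponentials multiply the $SU(2)$ correlator, in each chirality, by

$$
\prod_{A<B}z_{AB}^{\,(rq_Aq_B-\mu_A\mu_B/2)/k}. \tag{2.3}
$$

Write the $SU(2)$ primary of spin $l/2$ as $\Phi_l(x;z)=e^{xJ_0^-+\bar x\bar J_0^-}\Phi_l^{\rm hw}(z)$. Define

$$
\rho=\frac1r,\qquad \gamma(y)=\frac{\Gamma(y)}{\Gamma(1-y)},\qquad P(n)=\prod_{p=1}^n\gamma(p\rho).
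$$

With $\sigma=(l_1+l_2+l_3)/2$, the structure constants are [11]

$$
C(l_1,l_2,l_3)=\gamma(\rho)^{1/2}P(\sigma+1)\prod_{n=1}^3\frac{P(\sigma-l_n)}{P(l_n)\,\gamma\big((l_n+1)\rho\big)^{1/2}}. \tag{2.4}
$$

Consider first a factor $i\neq j$. It contains only right-moving chiral primaries, so its correlator is independent of $\bar z$. By field identification the fourth label may be replaced by $k_i-a_{4i}=a_{1i}+a_{2i}+a_{3i}$. There is then a single $SU(2)$ block, which is a product of powers. By (2.4) its coefficient is

$$
c_i=\gamma(1/r_i)\prod_{A=1}^4\gamma\!\left(\frac{a_{Ai}+1}{r_i}\right)^{-1/2}. \tag{2.5}
$$

We define $c=c_j$ by the same formula, and put $\mathcal N=\prod_i c_i$, with the product over all factors.

For the distinguished factor we introduce

$$
\mathcal G(x,\bar x)=|z|^{-\rho a_1a_2}|1-z|^{-\rho a_2a_3}
\big\langle\Phi_{a_1}(0;0)\Phi_{a_2}(x;z)\Phi_{a_3}(1;1)\Phi_{a_4}(\infty;\infty)\big\rangle. \tag{2.6}
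$$

Parafermion charges are defined modulo $2k$, so we may take the right-moving ones to be $(a_1,a_2-2,a_3,a_4-2k)$. These sum to zero. With $b=k-a_4$, the corresponding states are

$$
|{\rm hw}\rangle,\qquad \sqrt{2/r}\,\bar J^-_0|{\rm hw}\rangle,\qquad |{\rm hw}\rangle,\qquad \frac{(\bar J^-_{-1})^b}{b!}|{\rm lw}\rangle.
$$

The second has squared norm $2a_2/r$, as the supersymmetry algebra requires. The others have unit norm. For these states (2.3) is precisely the antiholomorphic prefactor in (2.6).

With the lowest weight state at infinity, the correlator is homogeneous of degree $b+1$ in $\bar x_1,\bar x_2,\bar x_3$. The operator $\bar J_0^-$ differentiates it in $\bar x_2$. The Ward identity turns the fourth descendant into $\pm(\sum_A\bar z_A\partial_{\bar x_A})^b/b!$, which evaluates a polynomial of degree $b$ at $\bar x_A=\bar z_A$. The right-movers therefore select $\partial_{\bar x}\mathcal G$ at $\bar x=\bar z$.

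Let $\mathcal I$ be the space of $SU(2)$ invariants with labels $a_1,\dots,a_4$. We regard them as polynomials in $x_1,\dots,x_4$, or in $x$ after fixing three of the variables as in (2.6). Any left-moving state is a current algebra descendant times a free field state. The Ward identities and Wick contractions thus give a linear functional on $\mathcal I$, whose coefficients are powers of $z$ and $1-z$ times polynomials.

Multiply this functional by the gauge fermion correlator and by the correlators of the other factors, with the $c_i$ removed. Call the result $\Lambda_z$. Its fractional powers cancel because the vertex operators are mutually local. We obtain

$$
\mathcal A=\sqrt{\frac2r}\;\frac{\mathcal N}{c}\int d^2z\;\Lambda_z\Big[\partial_{\bar x}\mathcal G\big|_{\bar x=\bar z}\Big], \tag{2.7}
$$

where $\Lambda_z$ is rational in $z$, with poles only at $0,1,\infty$.

## 3. The SU(2) amplitude

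We now keep $k$ and the labels fixed, with $\sum_A a_A=2k+2$, and let $\rho$ vary. Put $\epsilon=1-r\rho$ and $d=k+1-a_4$. The blocks $\psi(x;z)$ of (2.6) obey the Knizhnik–Zamolodchikov equation [11,12]

$$
\partial_z\psi=\rho\left(\frac{K_0}{z}+\frac{K_1}{z-1}\right)\psi, \tag{3.1}
$$

where

$$
\begin{aligned}
K_0&=x^2(1-x)\partial_x^2+\big[(d+a_2-1)x^2-(a_1+a_2)x\big]\partial_x-da_2x,\\
K_1&=x(1-x)^2\partial_x^2-\big[(d+a_2-1)(1-x)^2-(a_2+a_3)(1-x)\big]\partial_x-da_2(1-x).
\end{aligned}
$$

At $x=z$, the terms on the right of (3.1) with two derivatives and with no derivative cancel. The first derivative has coefficient $\rho(d-1-a_1-a_2-a_3)=-r\rho$. Hence

$$
\frac{d}{dz}\,\psi(z;z)=\epsilon\,(\partial_x\psi)(z;z). \tag{3.2}
$$

The derivative on the right is the one that appears in (2.7). To use this identity we must control the limit $\epsilon\to0$.

The channels at $z=0$ have labels $l=a_1+a_2-2p$. The largest is

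$$
L=\min(a_1+a_2,\,a_3+a_4)\le k+1,
$$

and corresponds to $p_0=\max(0,a_1+a_2-k-1)$. The level $k$ fusion rules require $l\le 2k-\max(a_1+a_2,a_3+a_4)=L-2$. So exactly one channel, $l=L$, is forbidden.

With $h_l=\rho\,l(l+2)/4$, the blocks are

$$
\psi_l=z^{h_l-h_{a_1+a_2}}\sum_{n\ge0}z^n\psi_{l,n}(x),\qquad \psi_{l,0}=x^p+O(x^{p+1}),
$$

and the correlator is

$$
\mathcal G_\rho=\sum_{l\le L}B_l\,\psi_l(x;z)\,\psi_l(\bar x;\bar z),\qquad B_l=C(a_1,a_2,l)\,C(l,a_3,a_4). \tag{3.3}
$$

This sum is single-valued and crossing symmetric for generic $\rho$. Indeed, it is the WZW correlator at every sufficiently large integer level. After division by a common square root, the crossing relations are meromorphic in $\rho$, including at $\rho=0$. They hold on a sequence accumulating at 0, so they hold identically.

Next, every $\psi_l$ is regular at $\epsilon=0$. The recursion that follows from (3.1) determines $\psi_{l,n}$ regularly unless $n=h_{l'}-h_l$ for a channel $l'>l$. Since $l'\le k+1$, such an $n$ is smaller than $h_{2k+2-l}-h_l=k+1-l$. The current algebra module has no null vector below this grade, so the usual sum over descendants gives these coefficients regularly as well. For $l<L$ the same argument identifies the limit with the physical block.

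The coefficients $B_l$ with $l<L$ tend to their physical values. For the forbidden channel we may assume $L=a_1+a_2$, by symmetry. Then (2.4) gives

$$
B_L=\frac{\gamma(\rho)}{\prod_A\gamma\big((a_A+1)\rho\big)^{1/2}}\;P(k+2)\,\frac{P(k+1-L)}{P(L)}\prod_{A=3,4}\frac{P(k+1-a_A)}{P(a_A)}.
$$

At $\epsilon=0$, the identity $\gamma(y)\gamma(1-y)=1$ implies $P(k+1-n)=P(n)$. Also $P(k+2)=P(k+1)\gamma(1-\epsilon)=\epsilon+O(\epsilon^2)$. Therefore

$$
B_L=c\,\epsilon+O(\epsilon^2). \tag{3.4}
$$

The constant $c$ is symmetric in the four labels, so it is the same in all three channels.

Finally we restrict the blocks to $x=z$. The operator $K_0$ does not lower the order of vanishing at $x=0$, and $K_1$ lowers it by at most one. Thus $\psi_{l,n}=O(x^{p-n})$. It follows that $\psi_l(z;z)$ and $z(\partial_x\psi_l)(z;z)$ are $z^{\delta_l}$ times power series, where

$$
\delta_l=p+h_l-h_{a_1+a_2},\qquad \delta_l\big|_{\epsilon=0}=\frac{p\,(p+k+1-a_1-a_2)}{r}.
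$$

For the allowed channels $p>p_0$, so $\delta_l>0$. Integrating (3.2) from 0 gives

$$
\psi_l(z;z)=\epsilon\,\chi_l(z),\qquad \chi_l(z)=\int_0^z(\partial_x\psi_l)(y;y)\,dy\qquad(l<L). \tag{3.5}
$$

Let $Y_0$ denote the forbidden block at $\epsilon=0$. Explicitly,

$$
Y_0=z^{-p_0}\sum_{n\ge0}z^ny_n(x),\qquad \big(r(n-p_0)-K_0\big)y_n=-K_1\sum_{n'<n}y_{n'}, \tag{3.6}
$$

with $y_0=x^{p_0}+O(x^{p_0+1})$. The operator on the left is invertible on $\mathcal I$ for $n\ge1$, because $L$ is the largest channel. By (3.2), $Y_0(z;z)$ is constant. Every element of $\mathcal I$ is divisible by $x^{p_0}$, so letting $z\to0$ gives

$$
Y_0(z;z)=1. \tag{3.7}
$$

The other two channels follow by crossing. Exchanging fields 1 and 3 sends $(x,z)$ to $(1-x,1-z)$. Exchanging fields 1 and 4 sends a block to $x^{a_2}z^{-(1-\epsilon)a_2}\psi(1/x;1/z)$, and this prefactor tends to 1 on $x=z$ as $\epsilon\to0$. These maps define the forbidden blocks $Y_1$ and $Y_\infty$.

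## 4. The integral

Consider

$$
H(x;z,\bar z)=\lim_{\epsilon\to0}\frac1\epsilon\,\mathcal G_\rho(x,\bar x=\bar z).
$$

By (3.4), (3.5) and (3.7) the limit exists, and near $z=0$ it is

$$
H=c\,Y_0(x;z)+\sum_{l<L}B_l\,\psi_l(x;z)\,\chi_l(\bar z). \tag{4.1}
$$

It is single-valued because each $\mathcal G_\rho$ is. It has expansions of the same form at $1$ and $\infty$. Since the first term of (4.1) is holomorphic,

$$
\partial_{\bar z}H=\partial_{\bar x}\mathcal G\big|_{\bar x=\bar z}, \tag{4.2}
$$

with the physical correlator on the right. As $\Lambda_z$ is holomorphic away from the punctures, the integrand of (2.7) is $\partial_{\bar z}\Lambda_z[H]$.

Stokes' theorem reduces the integral to three small circles. On $|z|=\eta$, an allowed channel contributes terms $z^{\delta_l+n}\bar z^{\delta_l+n'}dz$, with $n\in{\bf Z}$ bounded below and $n'\ge0$. The angular integral kills such a term unless $n+1=n'$. What survives is $O(\eta^{2\delta_l})$ and tends to zero. The same holds at $1$ and $\infty$. Only the forbidden blocks remain, and we arrive at the main formula:

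$$
\boxed{\;\mathcal A=-\pi\sqrt{\frac{2}{k+2}}\;\mathcal N\sum_{w=0,1,\infty}\ \mathop{\rm Res}_{z=w}\ \Lambda_z[Y_w]\,dz\;} \tag{4.3}
$$

Each residue requires finitely many steps of the rational recursion (3.6). All the Gamma functions are contained in $\mathcal N$.

As a check, take the left-movers to be copies of the right-movers, so that $\Lambda_z$ is $\sqrt{2/r}\,\partial_x$ evaluated at $x=z$. Put $\nu_B=\max(0,a_2+a_B-k-1)$. The residues of $(\partial_xY_w)(z;z)\,dz$ at $0,1,\infty$ are $\nu_1$, $\nu_3$ and $\nu_4-a_2$. Their sum is $-\min_A\{a_A,\,k+1-a_A\}$, so

$$
\mathcal A=\frac{2\pi\mathcal N}{k+2}\,\min_A\{a_A,\,k+1-a_A\}.
$$

This is the known four-point function of the topological minimal model [7], written for fields of unit norm.

## 5. Vanishing of singlet couplings

Now let the four fields be $E_6$ singlets $S_A$, of internal left-moving weight 1 and charge 0. Suppose that in the distinguished factor their left-movers are the primaries $(a_A,m_A,0)$ with $|m_A|\le a_A$. The left-movers in the other factors are arbitrary.

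Write $a_A=u_A+v_A$ and $m_A=u_A-v_A$. Then $\Lambda_z$ is a rational function times the constant functional that extracts the coefficient of $\prod_A x_A^{v_A}$ and divides by $\prod_A\binom{a_A}{v_A}^{1/2}$.

In a given channel let $\{A,B\}$ be a pair with $a_A+a_B=L$, and let $\{C,D\}$ be the other pair. Put $U=u_A+u_B$ and $V=v_A+v_B$. In a local coordinate $\zeta$, the form in (4.3) is $O(\zeta^{h-2})\,d\zeta$, with

$$
h=\frac{L(L+2)-(U-V)^2}{4r}+h'=\frac{U+V+2UV}{2r}+h'. \tag{5.1}
$$

Here $h'$ is the lowest left-moving weight exchanged by the other factors. The number $h$ is an integer because $\Lambda_z$ is rational and $Y_w$ is a Laurent series.

The other factors exchange charge $\pm(U-V)/r$. Their unitarity bound $h'\ge|U-V|/2r$ gives

$$
h\ \ge\ \frac{\max(U,V)\,\big(\min(U,V)+1\big)}{k+2}\ >\ 0. \tag{5.2}
$$

So the poles are at most simple, and a channel contributes only if $h=1$.

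Only the leading term of $Y_w$ is then needed. It is the invariant of top spin in the pair $\{A,B\}$. At $x_A=x_B=y$ it reduces, up to sign, to

$$
T=(y-x_C)^{k+1-a_D}(y-x_D)^{k+1-a_C}(x_C-x_D)^{k+1-L}.
$$

It is recovered from $T$ by the stretched Clebsch–Gordan coefficients. Our constant functional therefore takes on it the value

$$
\kappa=\pm\binom LV^{-1}\left[\frac{\binom{a_A}{v_A}\binom{a_B}{v_B}}{\binom{a_C}{v_C}\binom{a_D}{v_D}}\right]^{1/2}\big[y^Vx_C^{v_C}x_D^{v_D}\big]\,T, \tag{5.3}
$$

where the last bracket extracts a coefficient.

There are two ways to have $h=1$. Suppose first that $L\le k$. The operator product of $S_A$ and $S_B$ contains, in the distinguished factor, the field with label $L$, left-moving charge $(U-V)/r$ and a chiral primary right-mover. Its coefficient is $C(a_A,a_B,L)$ times a stretched Clebsch–Gordan coefficient, and neither vanishes. The state of weight $h'$ in the other factors also has a chiral primary right-mover, since their correlator is independent of $\bar z$.

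The product thus contains a neutral left-moving state of weight 1, paired with a right-moving chiral primary of charge 2. Conjugation and spectral flow turn this state into a massless singlet $X$. Hence $W$ contains a cubic term $S_AS_BX$.

Suppose instead that $L=k+1$ and $k\ge3$, and put $n=\min(U,V)\le k-1$. If $n\ge1$, the numerator in (5.2) satisfies

$$
(k+1-n)(n+1)\ge2k>k+2,
$$

and there is no pole. If $n=0$, the left-movers of one pair are chiral primaries, and those of the other pair are antichiral primaries. We have proved the following criterion.

*Let four singlets obey (2.2) with $k\ge3$. Let their left-movers in the distinguished factor be primaries $(a_A,m_A,0)$ with $|m_A|\le a_A$, other than two chiral and two antichiral ones. If $W$ has no cubic term $S_AS_BX$ with $A\ne B$, then it has no term $S_1S_2S_3S_4$.*

The amplitude of [3] has $k=3$, $a_A=2$ and $m_A=0$. Every channel has $U=V=2$, so (5.2) gives $h\ge6/5$ directly. All three residues are absent, and $\mathcal A=0$ exactly.

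This conclusion can be checked on the explicit integrand of [3]. It is $|z(1-z)|^{-4/5}$ times a combination of $\tilde U_1U_2$ and $\tilde U_2U_1$, in the notation of that paper. The map $z\to1-z$ acts on each pair of solutions as an involution. By Gauss' summation formula, both matrices have diagonal entries $(-\tau,\tau)$, where

$$
\tau={}_2F_1\!\left(-\tfrac85,-\tfrac15;-\tfrac25;1\right)={}_2F_1\!\left(-\tfrac25,\tfrac15;\tfrac25;1\right)=\frac{\sin(\pi/5)}{\sin(2\pi/5)}.
$$

After rescaling $U_1$ and $\tilde U_1$, both matrices become the same orthogonal reflection. Single-valuedness at $z=1$ requires the combination to stay off-diagonal, which selects the determinant $\tilde U_1U_2-\tilde U_2U_1$. The integrand is therefore odd under $z\to1-z$. This symmetry is special to the quintic amplitude, and the argument from (5.2) does not need it.

## 6. Other models

Consider five minimal models with $\sum_i1/r_i=1$, allowing a trivial factor with $r_i=2$. Let $u,v\in{\bf Z}^5$ be negative in one common entry and nonnegative in the others, with

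$$
\sum_i\frac{u_i}{r_i}=\sum_i\frac{v_i}{r_i}=0,\qquad \sum_i\frac{u_iv_i}{r_i}=1.
$$

In a nonnegative entry take $a_i=u_i+v_i$ and the left-moving primary $(a_i,u_i-v_i,0)$. In the negative entry take $a_i=u_i+v_i+r_i$ and the primary $(k_i-a_i,u_i-v_i,0)$. In both cases the left-moving weight is $(u_i+v_i+2u_iv_i)/2r_i$ and the charge is $(u_i-v_i)/r_i$.

If $0\le a_i\le k_i$ and $v_i\equiv t \pmod{r_i}$ for all $i$, this defines a massless singlet in the $t$-th twisted sector. For example, $u=(-1,0,0,0,1)$ and $v=(-4,1,1,1,1)$ give one of the quintic singlets of [3].

The table lists four such singlets in each of three Gepner models. In each model they satisfy (2.2), with the fifth factor distinguished.

| Model $(r_i)$ | $A$ | $t$ | $u_A$ | $v_A$ |
|---|---|---|---|---|
| I: $(2,4,8,16,16)$ | 1 | 1 | $(-1,0,0,0,8)$ | $(-1,1,1,1,1)$ |
| | 2 | 2 | $(0,-1,0,0,4)$ | $(0,-2,2,2,2)$ |
| | 3 | 4 | $(0,0,-1,0,2)$ | $(0,0,-4,4,4)$ |
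| | 4 | 8 | $(0,0,0,-1,1)$ | $(0,0,0,-8,8)$ |
| II: $(12,6,8,2,8)$ | 1 | 8 | $(-3,0,0,0,2)$ | $(-4,2,0,0,0)$ |
| | 2 | 2 | $(2,-1,0,0,0)$ | $(2,-4,2,0,2)$ |
| | 3 | 12 | $(0,0,-1,0,1)$ | $(0,0,-4,0,4)$ |
| | 4 | 1 | $(0,0,0,-1,4)$ | $(1,1,1,-1,1)$ |
| III: $(6,3,8,8,4)$ | 1 | 16 | $(-3,0,0,0,2)$ | $(-2,1,0,0,0)$ |
| | 2 | 1 | $(2,-1,0,0,0)$ | $(1,-2,1,1,1)$ |
| | 3 | 12 | $(0,0,-2,0,1)$ | $(0,0,-4,4,0)$ |
| | 4 | 18 | $(0,0,1,-1,0)$ | $(0,0,2,-6,2)$ |

In a factor $i\le4$, the left-moving spin of $S_i$ is the sum of the other three. This factor contributes to $\Lambda_z$ powers of $z$ and $1-z$, times the stretched Clebsch–Gordan coefficient

$$
b_i=\binom{k_i-a_{ii}}{-v_{ii}-1}^{-1/2}\prod_{A\ne i}\binom{a_{Ai}}{v_{Ai}}^{1/2}.
$$

It exchanges the primary labelled by $(u_{Ai}+u_{Bi},\,v_{Ai}+v_{Bi})$. Thus (5.1) becomes

$$
h_{AB}=\sum_i\frac{(u_{Ai}+u_{Bi})(v_{Ai}+v_{Bi})}{r_i},
$$

and a channel with $h_{AB}=1$ has a residue of modulus $|\kappa|\,b_1b_2b_3b_4$. In all three models we may take $\{A,B\}$ to be $12$, $13$ and $23$.

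In model I, $(h_{12},h_{13},h_{23})=(3,4,3)$, so $\mathcal A=0$. Here the integrand contains six conformal blocks at level 14, and no permutation of the minimal models relates the four singlets.

In model II, $(h_{12},h_{13},h_{23})=(1,3,2)$ and $b_1b_2b_3b_4=\sqrt{3/5}$. Equation (5.3) gives

$$
|\kappa|=\tfrac1{30}\,\big[y^2x_3^4x_4\big](y-x_3)^2(y-x_4)^2(x_3-x_4)^3=\tfrac1{30},
$$

so that

$$
|\mathcal A_{\rm II}|=\frac{\pi\,\mathcal N}{20\sqrt{15}}. \tag{6.1}
$$

As for the quintic, the integrand contains two conformal blocks, but now the integral is nonzero. The pole has $L=4\le k$ and so comes with a cubic coupling $S_1S_2X$. The hypothesis on cubic terms in section 5 therefore cannot be dropped.

Model III is the Gepner point of ${\bf P}_{3,3,4,6,8}[24]$. Here $(h_{12},h_{13},h_{23})=(1,2,2)$, $b_1b_2b_3b_4=\sqrt3/2$ and $|\kappa|=1/3$. The right-moving labels of the four singlets are

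$$
(1,1,0,0,2),\qquad(3,0,1,1,1),\qquad(0,0,2,4,1),\qquad(0,0,3,1,2). \tag{6.2}
$$

They give $\mathcal N=\gamma(1/8)\,\gamma(1/4)^{1/2}$, and hence

$$
|\mathcal A_{\rm III}|=\frac{\pi}{2\sqrt6}\;\frac{\Gamma(1/8)}{\Gamma(7/8)}\left(\frac{\Gamma(1/4)}{\Gamma(3/4)}\right)^{1/2}. \tag{6.3}
$$

This value can be checked without (4.3). The distinguished parafermion correlator is an Ising two-point function, and the integral is a complex beta function:

$$
\int d^2z\;z^{-7/4}\,\bar z^{-3/4}\,|1-z|^{-1}=\frac\pi3\,\gamma(1/4)^2.
$$

The right side equals $\pi c\,|\kappa|$, as required.

The coupling (6.3) is an obstruction that no cubic term anticipates. A cubic term $S_AS_BX$, with $A=B$ allowed, requires $a_{Ai}+a_{Bi}\le k_i$ in every factor. The levels are $(4,1,6,6,2)$, so by (6.2) only the pair $S_2S_3$ passes this test. Its right-moving chiral primary is paired with a left-moving representation of lowest weight $h_{23}=2$, which contains no massless state. Thus no cubic term of $W$ contains two of these fields.

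The left-moving $U(1)$ charges of $S_A$ are $(u_{Ai}-v_{Ai})/r_i$. The only linear relation among these four vectors is that they sum to zero. So $S_1S_2S_3S_4$ is the only neutral quartic monomial in these fields, and equal expectation values cancel the $U(1)$ D-terms at leading order. Now set $S_A=s+O(s^2)$, and let every other massless field be $O(s^2)$. Then

$$
\frac{\partial W}{\partial S_1}\ \propto\ \mathcal A_{\rm III}\,s^3+O(s^4).
$$

The F-terms vanish at order $s^2$, but no adjustment of the other fields and no higher term of $W$ can cancel them at order $s^3$. No family of supersymmetric vacua is tangent to this direction.

Our results stop at fourth order, so for the parameters of a linear sigma model they do not replace the all-orders arguments of [4,5]. Beyond fourth order several supercharges are inserted, possibly in different minimal models, and we have not found the corresponding extension of (4.2).

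## References

[1] D. Gepner, *Nucl. Phys.* **B296** (1988) 757.

[2] J. Distler and S. Kachru, "Singlet Couplings and (0,2) Models", hep-th/9406090.

[3] E. Silverstein, "Miracle at the Gepner Point", hep-th/9503150.

[4] E. Silverstein and E. Witten, "Criteria for Conformal Invariance of (0,2) Models", hep-th/9503212.

[5] A. Basu and S. Sethi, hep-th/0303066; C. Beasley and E. Witten, hep-th/0304115; M. Bertolini and M. R. Plesser, arXiv:1410.4541.

[6] P. S. Aspinwall, I. V. Melnikov and M. R. Plesser, "(0,2) Elephants", arXiv:1008.2156; P. S. Aspinwall and M. R. Plesser, arXiv:1106.2998; M. Bertolini, I. V. Melnikov and M. R. Plesser, arXiv:1405.4266.

[7] R. Dijkgraaf, H. Verlinde and E. Verlinde, "Topological Strings in $d<1$", *Nucl. Phys.* **B352** (1991) 59; E. Witten, "Algebraic Geometry Associated with Matrix Models of Two-Dimensional Gravity", in *Topological Methods in Modern Mathematics* (1993).

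[8] R. Blumenhagen and A. Wißkirchen, "Exploring the Moduli Space of (0,2) Strings", hep-th/9604140.

[9] P.-K. Oehlmann and S. A. Patil, "Heterotic selection rules, sheet by sheet, line by line", arXiv:2612.41499.

[10] D. N. Demirtaş, C. A. Keller and M. Kim, "Threshold Corrections in Heterotic String Theory from Conformal Perturbation Theory", arXiv:2608.20459.

[11] A. B. Zamolodchikov and V. A. Fateev, *Sov. J. Nucl. Phys.* **43** (1986) 657.

[12] V. G. Knizhnik and A. B. Zamolodchikov, *Nucl. Phys.* **B247** (1984) 83.

[13] P. Furlan, A. Ch. Ganchev, R. Paunov and V. B. Petkova, hep-th/9201080; B. Feigin, V. Schechtman and A. Varchenko, *Commun. Math. Phys.* **163** (1994) 173.

[14] Al. B. Zamolodchikov, "Higher Equations of Motion in Liouville Field Theory", hep-th/0312279; A. A. Belavin and Al. B. Zamolodchikov, *Theor. Math. Phys.* **147** (2006) 729.

[15] A. B. Zamolodchikov and V. A. Fateev, *Sov. Phys. JETP* **62** (1985) 215; **63** (1986) 913.
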